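# Sharp bounds for the volume of the Santaló-regions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that at every level $t>1$ the relative volume of the Santaló-region $S(K,t)$ is smallest exactly when $K$ is an ellipsoid. The Blaschke–Santaló inequality and the affine isoperimetric inequality are the two limiting cases. In the plane we prove the reverse inequality at every level, with triangles as the extremal bodies. In all dimensions we find the asymptotics of $|K|-|S(K,t)|$ for polytopes, and show that this rate characterizes them.

&nbsp;

For an interior point $x$ of a convex body $K\subset\mathbf R^n$, $n\ge2$, write $K^x=(K-x)^0$ for the polar body about $x$. Let $v_n$ be the volume of the Euclidean unit ball. Lutwak asked how large the Santaló-regions
$$S(K,t)=\{x\in\operatorname{int}K:\ |K||K^x|\le t\,v_n^2\}$$
are. Meyer and Werner [M-W] compared them with ellipsoids and with homothets of $K$, and their main theorem is the formula
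$$\lim_{t\to\infty}t^{\frac2{n+1}}\big(|K|-|S(K,t)|\big)=\frac12\Big(\frac{|K|}{v_n}\Big)^{\frac2{n+1}}as(K),\tag{1}$$
where $as(K)$ is the affine surface area. Formula (1) gives no bound at a fixed level $t$. It also does not give the order of $|K|-|S(K,t)|$ when $as(K)=0$. This paper deals with both questions.

Part I contains the optimal upper bound, valid for every $K$ and every $t\ge 1$:
$$|K|-|S(K,t)|\le\Big(1-\big(1-t^{-\frac2{n+1}}\big)^{\frac n2}\Big)|K|.$$
Part II contains the optimal lower bound in the plane, again for every $t$. In Part III we prove the counterpart of (1) at the scale $t^{-1}(\log t)^{n-1}$, where the number of flags replaces the affine surface area. We expect that simplices give the optimal lower bound for all $n$ and $t$. For $n\ge3$ this is not proved here: we obtain it only for $t$ larger than a number depending on $K$.

The earlier bounds at a fixed level that we know of are those in [M-W]. Combined with the floating body estimates of Bárány and Larman [B-L], they give the order $t^{-2/(n+1)}$ with a non-optimal constant. Faifman [Fa] and Faifman, Vernicos and Walsh [F-V-W] studied a related quantity, the volume $\int_{\lambda K}|K^x|dx$ of a ball in Funk geometry. They conjectured one-parameter extensions of the Blaschke–Santaló and Mahler inequalities for it, proved them for unconditional bodies, and expressed its growth for polytopes by the number of flags. The appearance of flags in such formulas goes back to Schütt's theorem on floating bodies [S].

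Throughout, points are written $(y,z)\in\mathbf R^{n-1}\times\mathbf R$, the last direction is called vertical, and $h_K$ is the support function. We put
$$\sigma(K,t)=\frac{|S(K,t)|}{|K|}.$$
The formula $n|K^x|=\int_{S^{n-1}}(h_K(\theta)-\langle x,\theta\rangle)^{-n}d\theta$ becomes, after central projection of the two hemispheres,
$$n|K^{(0,z)}|=\int_{\mathbf R^{n-1}}\frac{dp}{(h_K(p,1)-z)^n}+\int_{\mathbf R^{n-1}}\frac{dp}{(h_K(p,-1)+z)^n}.\tag{2}$$
The function $x\mapsto|K^x|$ is strictly convex and tends to $\infty$ at $\partial K$. Its level surfaces are therefore null sets, and by dominated convergence $\sigma(\cdot,t)$ is continuous in the Hausdorff metric. By [M-W, Proposition 1 and Corollary 5], $\sigma(\cdot,t)$ is affinely invariant, and equals $(1-t^{-2/(n+1)})^{n/2}$ for ellipsoids when $t\ge1$.

## I. SANTALÓ-REGIONS AND STEINER SYMMETRIZATION

**Theorem 1**

*For every convex body $K\subset\mathbf R^n$ and every $t\ge1$,*
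$$|S(K,t)|\ \ge\ \big(1-t^{-\frac2{n+1}}\big)^{\frac n2}\,|K|.$$
*For any given $t>1$, equality holds if and only if $K$ is an ellipsoid.*

**Remarks**

(i) In particular $S(K,t)\neq\emptyset$ for all $t>1$. This is the Blaschke–Santaló inequality, which the proof does not use.

(ii) For all $t\ge1$ we get $t^{2/(n+1)}(|K|-|S(K,t)|)\le\frac n2|K|$. By (1), the limit as $t\to\infty$ is the affine isoperimetric inequality $as(K)\le n\,v_n^{2/(n+1)}|K|^{(n-1)/(n+1)}$.

(iii) For every nondecreasing $f\ge0$, it follows that $|K|^{-1}\int_Kf(|K||K^x|)\,dx$ is maximal for ellipsoids.

Denote by $K^*$ the Steiner symmetral of $K$ about the hyperplane $z=0$. Theorem 1 rests on an inclusion.

**Proposition 2**

*For all $t$ we have $S(K^*,t)\subseteq S(K,t)^*$. If some vertical line meets $S(K^*,t)$ and $S(K,t)$ in segments of the same positive length, then the midpoints of the vertical chords of $K$ lie in a hyperplane.*

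Meyer and Pajor [Me-P] and Meyer and Reisner [Me-R] compare polar volumes under symmetrization at one suitably balanced point of a vertical line. We balance two points at a prescribed distance $2s$. This requires a new inequality of Borell–Brascamp–Lieb type. Fix $s>0$, let $m=n-1$, and put for $z>s$
$$\Phi(z)=(z-s)^{-n}+(z+s)^{-n},\qquad\Psi(z)=(z-s)^{-n}-(z+s)^{-n}.$$
The next two lemmas are proved at the end of this part.

**Lemma 3**

*If $z_1,z_2>s$ and $z=\frac12(z_1+z_2)$, then*
$$\Phi(z)\Big(\frac{\Psi(z_1)^{-1/m}+\Psi(z_2)^{-1/m}}2\Big)^m\ge\frac12\Big(\frac{\Phi(z_1)}{\Psi(z_1)}+\frac{\Phi(z_2)}{\Psi(z_2)}\Big),$$
*with equality only for $z_1=z_2$.*

**Lemma 4**

*Let $G_0,G_1,G_2:\mathbf R^m\to(s,\infty)$ be convex functions tending to $\infty$ at infinity. Suppose that*
$$G_0\Big(\frac{p+q}2\Big)\le\frac{G_1(p)+G_2(q)}2\quad\text{for all }p,q,\qquad\int\Psi(G_1)=\int\Psi(G_2).$$
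*Then*
$$\int\Phi(G_0)\ge\frac12\int\Phi(G_1)+\frac12\int\Phi(G_2).$$
*In case of equality there is $c\in\mathbf R^m$ with $G_2(p)=G_1(p-c)$ for all $p$.*

**Proof of Proposition 2**

After a horizontal translation, the line under consideration is $y=0$. Suppose that it meets $S(K^*,t)$ in $\{0\}\times[-s,s]$ with $s>0$. Then $|(K^*)^{(0,s)}|=tv_n^2/|K|$.

The function $V(z)=|K^{(0,z)}|$ is continuous on an open interval of length greater than $2s$ and tends to $\infty$ at both ends. Hence $V(z-s)=V(z+s)$ for some $z$. Translating $K$ vertically, we may assume that $V(-s)=V(s)$. Put
$$G_1(p)=h_K(p,1),\qquad G_2(p)=h_K(p,-1),\qquad G_0(p)=h_{K^*}(p,\pm1).$$
Since $(0,\pm s)$ are interior points of $K$ and of $K^*$, these functions exceed $s$ and tend to $\infty$. Every point of $K^*$ has the form $(y,\frac12(z_1-z_2))$ with $(y,z_1),(y,z_2)\in K$, which gives the first hypothesis of Lemma 4. By (2), the second hypothesis is the equation $V(s)=V(-s)$. Therefore
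$$nV(\pm s)=\frac12\int\Phi(G_1)+\frac12\int\Phi(G_2)\le\int\Phi(G_0)=n|(K^*)^{(0,s)}|.\tag{3}$$
So $S(K,t)$ contains $\{0\}\times[-s,s]$. If the line meets $S(K^*,t)$ in a single point, we apply this at the levels $t'>t$ and let $t'\downarrow t$. The inclusion follows.

If the two chords have the same length $2s>0$, then $V(s)=tv_n^2/|K|$, and (3) is an equality. Thus $G_2(p)=G_1(p-c)$. Write $K=\{(y,z):-v(y)\le z\le u(y)\}$, with $u,v$ concave on the projection of $K$. Then
$$G_1(p)=\max_y\,(u(y)+\langle p,y\rangle),\qquad G_2(p)=\max_y\,(v(y)+\langle p,y\rangle).$$
Legendre duality gives $u(y)-v(y)=\langle c,y\rangle$, so the midpoints lie in a hyperplane. ∎

**Proof of Theorem 1**

By Proposition 2, a Steiner symmetrization does not increase $\sigma(\cdot,t)$. Some sequence of successive symmetrals of $K$ converges to a ball, and the inequality follows by continuity.

Suppose that equality holds for some $t>1$. Then $|S(K^*,t)|=|S(K,t)|>0$ for every direction of symmetrization. By Fubini's theorem and Proposition 2, the midpoints of every family of parallel chords of $K$ lie in a hyperplane. By the classical theorem of Bertrand and Brunn (see [Sch]), only ellipsoids have this property. ∎

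**Proof of Lemma 3**

Put $x=2s/(z-s)$, $x_i=2s/(z_i-s)$ and $\lambda_i=x/(2x_i)$. Then $\lambda_1+\lambda_2=1$ and $\lambda_1x_1+\lambda_2x_2=x$. Hence
$$\delta=\log x-\lambda_1\log x_1-\lambda_2\log x_2\ge0,$$
and $\delta=0$ only if $z_1=z_2$. We have
$$\frac1{\Psi(z)}=2s\,(z-s)^m\,\frac{k(x)}x,\qquad\frac{\Phi(z)}{\Psi(z)}=\frac{r(x)}x,$$
where
$$k(x)=\frac1{1-(1+x)^{-n}},\qquad r(x)=x\,\frac{(1+x)^n+1}{(1+x)^n-1}.$$
After division by $\Phi(z)/\Psi(z)$, the assertion reads
$$\Big(\sum_i\lambda_i\Big(\frac{x\,k(x_i)}{x_i\,k(x)}\Big)^{1/m}\Big)^m\ \ge\ \sum_i\lambda_i\frac{r(x_i)}{r(x)}.\tag{4}$$
The function $k$ is log-convex, being the reciprocal of a positive concave function. By the arithmetic-geometric mean inequality, the left side of (4) is at least $e^\delta\ge1+\delta$.

For the right side put $1+x=e^{2a}$ and $\omega(a)=\sinh(na)/(n\sinh a)$. Then $r(x)=x\coth(na)\ge2/n$. Differentiating twice,
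$$r'(x)=\coth(na)-\frac{n(1-e^{-2a})}{2\sinh^2(na)},\qquad x^2r''(x)=\frac2n\,(1-e^{-2a})\,\frac{\omega'(a)}{\omega(a)^3}.$$
Euler's product for $\sinh$ gives $\omega=\prod_j(1+w_j)$, where $w_j=(na/j\pi)^2$ and $j$ runs over the positive integers not divisible by $n$. Consequently
$$0\le\frac{a\,\omega'}{\omega}=\sum_j\frac{2w_j}{1+w_j}\le\log\omega^2 .$$
Since $1-e^{-2a}\le2a$, we obtain for all $x>0$
$$x^2r''(x)\le\frac4n\cdot\frac{\log\omega^2}{\omega^2}\le\frac4{en}.$$
Thus $r+\frac4{en}\log$ is concave, and $\sum\lambda_ir(x_i)\le r(x)+\frac4{en}\delta$. The right side of (4) is therefore at most $1+\frac2e\delta$. As $2<e$, this proves the lemma, including the case of equality. ∎

**Proof of Lemma 4**

We use the parametrization by mass familiar from the Henstock–Macbeath proof of the Brunn–Minkowski inequality. All integrals are finite, because the $G_i$ grow at least linearly.

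Let $A_i(z)=\{G_i\le z\}$, and for $\rho>0$ let $g_i(\rho)=\min\{z:|A_i(z)|\ge\rho^m\}$. On $[\min G_i,\infty)$ the function $|A_i(z)|^{1/m}$ is continuous, concave and strictly increasing to $\infty$. Hence $g_i$ is continuous, and for $F=\Phi,\Psi$,
$$\int F(G_i)=\int_0^\infty F(g_i(\rho))\,m\rho^{m-1}d\rho.$$
Let $M=\int\Psi(G_1)=\int\Psi(G_2)$. For $i=1,2$ define $C^1$-diffeomorphisms $\rho_i:(0,M)\to(0,\infty)$ by
$$\int_0^{\rho_i(\tau)}\Psi(g_i(\rho))\,m\rho^{m-1}d\rho=\tau .$$
With $z_i=g_i\circ\rho_i$ we have $(\rho_i^m)'=1/\Psi(z_i)$. Put $\rho_0=\frac12(\rho_1+\rho_2)$. The first hypothesis gives
$$A_0\Big(\frac{z_1+z_2}2\Big)\supseteq\frac{A_1(z_1)+A_2(z_2)}2,\tag{5}$$
so $g_0(\rho_0)\le\frac12(z_1+z_2)$ by the Brunn–Minkowski inequality. The concavity of $(a,b)\mapsto(a^{m-1}b)^{1/m}$ gives
$$(\rho_0^m)'\ge\Big(\frac{\Psi(z_1)^{-1/m}+\Psi(z_2)^{-1/m}}2\Big)^m .$$
As $\Phi$ is strictly decreasing, Lemma 3 yields
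$$\int\Phi(G_0)=\int_0^M\Phi(g_0(\rho_0))(\rho_0^m)'\,d\tau\ge\frac12\sum_{i=1}^2\int_0^M\frac{\Phi(z_i)}{\Psi(z_i)}\,d\tau=\frac12\sum_{i=1}^2\int\Phi(G_i).$$

Assume now that equality holds. Then $z_1=z_2=g_0(\rho_0)$ on $(0,M)$. It follows that $\rho_1=\rho_2$ and $g_0=g_1=g_2$. So the $G_i$ have a common minimum $\mu$, and for $z>\mu$ the three bodies $A_i(z)$ have the same volume. By (5) and the equality case of the Brunn–Minkowski inequality,
$$A_2(z)=A_1(z)+c(z),\qquad 2A_0(z)=A_1(z)+A_2(z).$$
Fix $\xi\in\mathbf R^m$ and consider the concave functions $H_i(z)=h_{A_i(z)}(\xi)$. Inclusion (5) holds for any two levels above $\mu$, so
$$H_1(z+\varepsilon)+H_2(z-\varepsilon)\le H_1(z)+H_2(z)$$
for small $\varepsilon$ of either sign. Hence $H_1'=H_2'$ almost everywhere, and $\langle c(z),\xi\rangle=H_2(z)-H_1(z)$ is constant. Thus $c(z)$ does not depend on $z$, and $G_2$ is a translate of $G_1$. ∎

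## II. THE REVERSE INEQUALITY IN THE PLANE

For a triangle $\Delta$ and a point $x$ with barycentric coordinates $\lambda_1,\lambda_2,\lambda_3$, one has $|\Delta||\Delta^x|=(4\lambda_1\lambda_2\lambda_3)^{-1}$. Hence $\sigma(\Delta,t)>0$ exactly when $t>27/(4\pi^2)$.

**Theorem 5**

*For every convex body $K\subset\mathbf R^2$ and every $t$,*
$$\frac{|S(K,t)|}{|K|}\le\frac{|S(\Delta,t)|}{|\Delta|}.$$
*For any given $t>27/(4\pi^2)$, equality holds if and only if $K$ is a triangle.*

The case $t=27/(4\pi^2)$ is Mahler's inequality $|K||K^x|\ge27/4$ [Ma].

The proof uses Blaschke's shaking. Write
$$K=\{(y,z):y\in J,\ -v(y)\le z\le u(y)\},$$
with $u,v$ continuous and concave on a compact interval $J$. The shaken body
$$\widetilde K=\{(y,z):y\in J,\ 0\le z\le u(y)+v(y)\}$$
has the same area as $K$.

**Proposition 6**

*Suppose that neither $u$ nor $v$ is affine. If a vertical line meets $S(K,t)$ in a segment of positive length, then it meets $S(\widetilde K,t)$ in a strictly longer segment.*

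**Proof of Theorem 5**

By continuity, affine invariance and John's theorem, $\sigma(\cdot,t)$ attains its maximum. If the maximum is $0$, there is nothing to prove. Otherwise, let $K$ be a maximizer and suppose that it is not a triangle.

Four extreme points of $K$ form a convex quadrilateral, and we take one of its diagonals as the vertical direction. The ends of this diagonal are extreme points on the graphs of $u$ and $-v$, above an interior point of $J$. Hence neither $u$ nor $v$ is affine. Proposition 6 gives $\sigma(\widetilde K,t)>\sigma(K,t)$, which is impossible. ∎

In Proposition 6 we may take the line to be $y=0$. Dilating the two coordinates, we may also assume that
$$J=[-l,r],\qquad\frac1l+\frac1r=1,\qquad\frac{tv_2^2}{|K|}=\frac12 .$$
For any continuous concave $u$ on $J$ let $G_u(p)=\max_{y\in J}(u(y)+py)$. This function is convex and Lipschitz, grows linearly, and has minimum $u(0)$. If $u(0)>0$, put
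$$A(u)=\int_{\mathbf R}G_u(p)^{-2}dp.$$
By (2), an interior point $(0,z)$ of $K$ belongs to $S(K,t)$ if and only if
$$A(u-z)+A(v+z)\le1.\tag{6}$$
As $c$ increases from $-u(0)$ to $\infty$, $A(u+c)$ decreases continuously and strictly from $\infty$ to $0$. So for $a>0$ we can define $D_u(a)$ by
$$A\big(u+D_u(a)\big)=\frac1{1+a}.$$
For a constant $c>0$ we have $A(c)=1/c$. Two properties of $D_u$ are needed; their proofs follow that of Proposition 6.

**Lemma 7**

*$D_u$ is concave. If $u$ is not affine, then $D_u(a)-a$ is strictly increasing.*

**Lemma 8**

*For all continuous concave $u,v$ on $J$ and all $a>0$,*
$$D_{u+v}(a)\le D_u(a)+D_v(a)-(1+a).$$

**Proof of Proposition 6**

Write $D_1=D_u$ and $D_2=D_v$. Let $\{0\}\times[z_-,z_+]$ be the chord of $S(K,t)$, and let $L=z_+-z_->0$. At both ends (6) is an equality. Hence there are $a_1,a_2>0$ with
$$z_+=-D_1(a_1)=D_2(1/a_1),\qquad z_-=D_2(a_2)=-D_1(1/a_2).\tag{7}$$
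Exchanging $u$ and $v$ reflects $K$ and does not change $\widetilde K$, so we may assume that $a_1\le a_2$. From $L=D_2(1/a_1)-D_2(a_2)$ and Lemma 7,
$$L>1/a_1-a_2>0.\tag{8}$$
Put
$$N(a)=D_1(a)+D_2(a)-a+1/a.$$
If $N(a)\le0$ and $z=1+1/a$, then Lemma 8 gives $D_{u+v}(a)\le-z$. Thus $(0,z)\in\operatorname{int}\widetilde K$ and
$$A(u+v-z)+A(z)\le\frac1{1+a}+\frac a{1+a}=1 .$$
So $(0,1+1/a)$ belongs to $S(\widetilde K,t)$, and it is an interior point if $N(a)<0$. It is therefore enough to find $b>0$ such that
$$N(b)\le0\quad\text{and}\quad N(c)<0,\qquad\text{where }\ 1/c=1/b+L.$$
In both cases below $b\le1/a_2$, and then $c<a_1\le a_2$ by (8).

a) Let $a_2\ge1$. Take $b=1/a_2\le a_2$. By (7) and Lemma 7,
$$N(b)=(D_2(b)-b)-(D_2(a_2)-a_2)\le0,$$
$$N(c)=D_1(c)+(D_2(c)-c)+a_2+L<D_1(a_1)+D_2(a_2)+L=0.$$

b) Let $a_2<1$. The first computation in a) now gives $N(1/a_2)>0$, while
$$N(a_2)=(D_1(a_2)-a_2)-(D_1(1/a_2)-1/a_2)<0.$$
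Choose $b\in(a_2,1/a_2)$ with $N(b)=0$. For $i=1,2$ put
$$d_i=D_i(b)-D_i(a_i),\qquad k_i=\frac{d_i}{b-a_i}.$$
With $j=3-i$, equation (7) and Lemma 7 give
$$d_i=D_j(1/a_i)-D_j(b)+b-\frac1b>\frac1{a_i}-\frac1b .$$
Hence $k_ia_i>1/b$, that is, $k_ib>d_i+1/b$. Since $d_1+d_2=L+b-1/b$, summing gives $(k_1+k_2-1)b>1/c$. By concavity, $D_i(b)-D_i(c)\ge k_i(b-c)$. Therefore
$$N(c)=N(c)-N(b)\le(b-c)\Big(\frac1{bc}-(k_1+k_2-1)\Big)<0.\qquad∎$$

**Proof of Lemma 7**

We pass to a dual problem for concave profiles on $[0,1]$. The idea is related to the transport approach to inverse Santaló inequalities in [F-G-Z].

Let $\mathcal Q$ be the set of concave Lipschitz functions $Q\not\equiv0$ on $[0,1]$ with $Q(0)=Q(1)=0$ and $Q'\in J$ almost everywhere. Put
$$I(Q)=\int_0^1Q(s)^{-1/2}ds.$$
The largest element of $\mathcal Q$ is $Q_0(s)=\min\{rs,l(1-s)\}$, and $I(Q_0)=2$. We show that
$$D_u(a)=\min_{Q\in\mathcal Q}\Big\{\frac{1+a}4I(Q)^2-\int_0^1u(Q'(s))\,ds\Big\}.\tag{9}$$

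Adding a constant to $u$, we may assume that $D_u(a)=0$, so that $A=A(u)=1/(1+a)$. Let $B=\int G_u^{-3}$. Define $p(s)$ by $\int_{p(s)}^\infty G_u^{-3}=Bs$, and put $g(s)=G_u(p(s))$. Then $p'=-Bg^3$, and the number $\kappa=\int_0^1g$ equals $A/B$. Moreover $|p(s)|=O((s(1-s))^{-1/2})$, so there are no boundary terms in the integration by parts below.

For $Q\in\mathcal Q$ we have $u(Q')\le g-pQ'$, and Hölder's inequality gives $\kappa^3\le I(Q)^2\int Qg^3$. Thus
$$\int_0^1u(Q')\le\kappa-B\int_0^1Qg^3\le\kappa-\frac{A\kappa^2}{I(Q)^2}\le\frac{I(Q)^2}{4A}.$$
Now take $Q=1/(2Bg^2)$. Its derivative is $G_u'(p(s))$ almost everywhere. This is nonincreasing in $s$, and it is the point of $J$ at which the maximum defining $G_u(p(s))$ is attained. Hence $Q\in\mathcal Q$ and $u(Q')=g-pQ'$. We get $\int u(Q')=\kappa/2$ and $I(Q)^2=2A\kappa$, so equality holds. This proves (9).

By (9), $D_u$ is concave. If the minimizer just constructed is $Q_0$, then $G_u'\in\{-l,r\}$ almost everywhere, and $u$ is affine. Otherwise $I(Q)>2$, and using this $Q$ in (9) for $a'<a$ gives
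$$D_u(a)-D_u(a')\ge(a-a')\,I(Q)^2/4>a-a'.\qquad∎$$

**Proof of Lemma 8**

Let $Q_1,Q_2$ be minimizers in (9) for $u$ and $v$, and let $R=\min\{Q_1,Q_2\}\in\mathcal Q$. The nonincreasing function $R'$ is majorized by $Q_1'$ and by $Q_2'$. Since $u,v$ are concave, the Hardy–Littlewood–Pólya majorization inequality gives
$$\int u(R')\ge\int u(Q_1'),\qquad\int v(R')\ge\int v(Q_2').$$
Inserting $R$ in (9) for $u+v$, we see that the lemma reduces to the following correlation inequality.

**Claim.** *For $Q_1,Q_2\in\mathcal Q$ one has $I(\min\{Q_1,Q_2\})^2\le I(Q_1)^2+I(Q_2)^2-4$.*

*Proof of the Claim.* Let $Q=\max\{Q_1,Q_2\}$, which need not be concave. Put $I=I(Q)$ and $e_i=I(Q_i)-I$. Then $I(\min\{Q_1,Q_2\})=I+e_1+e_2$, and we have to prove
$$2e_1e_2\le I^2-4.\tag{10}$$

On $(0,\infty)^2$ consider the measure $d\nu=\frac12(\xi+\eta)^{-3/2}d\xi\,d\eta$ and the sets
$$E_i=\Big\{(\xi,\eta):(\xi+\eta)\,Q_i\Big(\frac\xi{\xi+\eta}\Big)\ge1\Big\},\qquad E=E_1\cup E_2.$$
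The function defining $E_i$ is concave and nonnegative on the quadrant, hence nondecreasing in each variable. So $E_i$ is an upper set for the coordinatewise order. In the variables $\xi+\eta$ and $\xi/(\xi+\eta)$ one finds that the complement of $E_i$ has measure $I(Q_i)$. Therefore
$$e_1e_2=(\nu\otimes\nu)(P),\qquad P=(E_2\setminus E_1)\times(E_1\setminus E_2).$$

We now pass to coordinatewise minima, as in correlation inequalities on lattices. The two points of a pair in $P$ are incomparable, and their minimum is not in $E$. Exchange the two points, if necessary, so that the one with the smaller abscissa comes first. This operation preserves $\nu\otimes\nu$. It is injective on $P$, because the two factors of $P$ are disjoint. Hence
$$e_1e_2\le(\nu\otimes\nu)\big\{((\xi,\eta'),(\xi',\eta))\in E\times E:\ (\xi,\eta)\notin E\big\}.\tag{11}$$

Let $\rho=Q^{-1/2}$. The set $E$ consists of the points lying coordinatewise above a point of the locally Lipschitz curve
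$$(\alpha(s),\beta(s))=\big(s\rho(s)^2,\ (1-s)\rho(s)^2\big),\qquad0<s<1.$$
Here $\alpha$ is nondecreasing from $\alpha(0+)\ge1/r$ to $\infty$, and $\beta$ is nonincreasing from $\infty$ to $\beta(1-)\ge1/l$.

Apart from countably many values, the numbers $\xi,\eta$ in (11) can be written uniquely as $\xi=\alpha(s)$ and $\eta=\beta(s')$. The condition $(\xi,\eta)\notin E$ forces $s<s'$. Integration over $\eta'\ge\beta(s)$ gives the factor $1/\rho(s)$, and integration over $\xi'\ge\alpha(s')$ gives $1/\rho(s')$. So (11) implies
$$e_1e_2\le\int_0^1Y\,dX,$$
where
$$X(s)=\int_0^s\frac{d\alpha}\rho=2s\rho(s)-\int_0^s\rho,\qquad Y(s)=-\int_s^1\frac{d\beta}\rho=2(1-s)\rho(s)-\int_s^1\rho .$$
Using $X+Y+I=2\rho$, $\rho\,dX=d\alpha$ and $\alpha+\beta=\rho^2$, we compute
$$\begin{aligned}\int_0^sY\,dX&=2\alpha(s)-2\alpha(0+)-\tfrac12(X(s)+I)^2+\tfrac12I^2\\&=\tfrac12I^2-2\alpha(0+)-2\beta(s)+2\rho(s)Y(s)-\tfrac12Y(s)^2.\end{aligned}$$
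The monotonicity of $\alpha$ gives $\rho(s)/\rho(s')\le s^{-1/2}$ for $s'>s$. Hence
$$0\le\rho(s)Y(s)\le s^{-1/2}\big(\beta(s)-\beta(1-)\big)\to0\qquad(s\to1).$$
It follows that
$$e_1e_2\le\tfrac12I^2-2\big(\alpha(0+)+\beta(1-)\big)\le\tfrac12I^2-2,$$
which is (10). ∎

## III. SANTALÓ-REGIONS AND FLAGS

A flag of a polytope $P\subset\mathbf R^n$ is a chain of faces $F_0\subset F_1\subset\dots\subset F_n=P$ with $\dim F_i=i$. Let $fl(P)$ be the number of flags, and put $fl(K)=\infty$ if $K$ is not a polytope.

**Theorem 9**

*For every convex body $K\subset\mathbf R^n$,*
$$\lim_{t\to\infty}\frac t{(\log t)^{n-1}}\big(|K|-|S(K,t)|\big)=\frac{|K|}{v_n^2}\cdot\frac{fl(K)}{(n!)^2\,(n-1)!}.$$

It is convenient to work with the sets
$$W(K,T)=\{x\in\operatorname{int}K:|K^x|>T\},\qquad T=tv_n^2/|K|.$$
The theorem follows from two local statements, whose proofs are given afterwards. The first uses flag simplices, as in [S] and [F-V-W]. The second adapts the induction over sections of [B-L].

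**Lemma 10**

*Let $F_0\subset\dots\subset F_n$ be a flag of a polytope $P$, let $z_i$ be the centroid of $F_i$, and let $\Sigma=\operatorname{conv}\{z_0,\dots,z_n\}$. Then, as $T\to\infty$,*
$$|W(P,T)\cap\Sigma|\sim\frac{(\log T)^{n-1}}{(n!)^2(n-1)!\,T}.$$

**Lemma 11**

*There is $c_n>0$, depending only on $n$, such that for every convex body $K$ and every halfspace $H$ meeting its interior,*
$$\liminf_{T\to\infty}\frac T{(\log T)^{n-1}}\,|W(K,T)\cap H|\ge c_n.$$

**Proof of Theorem 9**

The barycentric subdivision of a polytope has one simplex $\Sigma$ for each flag, so Lemma 10 settles this case.

If $K$ is not a polytope, it has infinitely many exposed points by Straszewicz's theorem. Any $k$ of them lie in pairwise disjoint caps. By Lemma 11, the lower limit of $T(\log T)^{1-n}|W(K,T)|$ is at least $kc_n$, for every $k$. ∎

**Proof of Lemma 10**

Parametrize the interior of $\Sigma$ by
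$$x=z_0+\sum_{i=1}^ny_i(z_i-z_{i-1})=\sum_{i=0}^n(y_i-y_{i+1})z_i,\qquad1=y_0>y_1>\dots>y_n>y_{n+1}=0.$$
The Jacobian is $d=n!|\Sigma|$. Put $r_i=y_i/y_{i-1}$ and
$$\gamma=n!\,d\,y_1\cdots y_n\,|P^x|.$$
We first show that $\gamma$ is bounded and tends to $1$ as $\max r_i\to0$.

For each facet take an affine function $f$ which vanishes on it and is positive in $\operatorname{int}P$. Then $P^x$ is the convex hull of the points $-\nabla f/f(x)$. After a linear map, $\gamma/n!$ is the volume of the convex hull of the vectors
$$\Big(\frac{y_i\,(f(z_i)-f(z_{i-1}))}{f(x)}\Big)_{1\le i\le n}.$$
Let $j$ be the first index with $f(z_j)>0$. Then $f(z_i)>0$ for all $i\ge j$, and $f(x)\ge y_j\min_{i\ge j}f(z_i)$. The coordinates with $i<j$ vanish, so the vectors are bounded.

As $\max r_i\to0$, we have $f(x)/y_j\to f(z_j)$. The vector then tends to the $j$-th unit vector if $j\ge1$, and to $0$ if $j=0$. Every $j\in\{0,\dots,n\}$ occurs, since some facet contains $F_{j-1}$ but not $F_j$ (with $F_{-1}=\emptyset$). The convex hull thus tends to a simplex of volume $1/n!$, and $\gamma\to1$.

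Now substitute $w_i=r_i^{\,n+1-i}$. Then $w$ ranges over $(0,1)^n$, $dx=(d/n!)\,dw$ and $\prod y_i=\prod w_i$. The condition $|P^x|>T$ becomes
$$w_1\cdots w_n<\gamma\,\varepsilon,\qquad\varepsilon=\frac1{n!\,d\,T}.$$
For $0<\varepsilon<1$,
$$\big|\{w\in(0,1)^n:w_1\cdots w_n<\varepsilon\}\big|=\varepsilon\sum_{k=0}^{n-1}\frac{(\log1/\varepsilon)^k}{k!}.$$
Fix $\eta>0$ and $C>0$. By the same formula in dimension $n-1$, the set where $\prod w_i<C\varepsilon$ and some $w_i\ge\eta$ has measure $O(\varepsilon(\log1/\varepsilon)^{n-2})$. Where all $w_i<\eta$, the function $\gamma$ is as close to $1$ as we wish if $\eta$ is small. Hence
$$|W(P,T)\cap\Sigma|\sim\frac d{n!}\cdot\frac{\varepsilon(\log1/\varepsilon)^{n-1}}{(n-1)!},$$
which is the assertion. ∎

**Proof of Lemma 11**

Suppose that $K\subset\{z\ge0\}$, and let $K(z)=\{y:(y,z)\in K\}$. For $x=(y,z)\in\operatorname{int}K$, the body $K^x$ contains a vertical segment of length $1/z$, and its horizontal projection is $K(z)^y$. Its Steiner symmetral contains the double cone spanned by this projection and a segment of that length. Therefore
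$$|K^x|\ge\frac{|K(z)^y|}{nz}.\tag{12}$$

We prove by induction on $n\ge1$ that there are $b_n,c_n>0$ with
$$|W(K,T)|\ge\frac{c_n}T\big(\log(b_nT|K|)\big)^{n-1}\qquad\text{whenever }b_nT|K|>1.\tag{13}$$
For $n=1$ we can take $b_1=c_1=1$. Assume (13) in dimension $n-1$, and suppose that $|K(z)|\ge az^{n-1}$ for $0<z<h$. Put $\theta=nb_{n-1}aT$ and $c_n=c_{n-1}/(n^2(n-1))$. If $\theta h^n>1$, then (12) gives
$$|W(K,T)\cap\{z<h\}|\ge\int_{\theta^{-1/n}}^h\frac{c_{n-1}}{nTz}\big(\log(\theta z^n)\big)^{n-2}dz=\frac{c_n}T\big(\log(\theta h^n)\big)^{n-1}.\tag{14}$$

After a volume preserving affine map, the heights of the points of $K$ fill $[0,1]$. Some section then has volume at least $|K|$. By concavity of $|K(z)|^{1/(n-1)}$, we may take $a=|K|$ and $h=1/2$. This proves (13) with $b_n=n2^{-n}b_{n-1}$.

Given $H$, choose coordinates in which $H=\{z\le h\}$ and $\min_Kz=0$. After decreasing $h$ if necessary, the hypothesis of (14) holds with some $a>0$. The lemma follows from (14). ∎

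**Remarks**

(i) By induction over facets, $fl(K)\ge(n+1)!$, with equality only for a simplex $\Delta$. So if $K$ is not a simplex, then $\sigma(K,t)<\sigma(\Delta,t)$ for all $t\ge t_0(K)$.

(ii) The inequality $\sigma(K,t)\le\sigma(\Delta,t)$ for all $t$ would contain Mahler's conjecture for general convex bodies, a proof of which is announced in [O]. We leave it open for $n\ge3$.

Between the scales of (1) and Theorem 9, the behaviour of $S(K,t)$ is governed by the convex floating body $K_\delta$, the part of $K$ that remains when all open caps of volume $\delta$ are removed. By [M-W, Proposition 1],
$$K_{\delta|K|}\subseteq S\Big(K,\frac1{4\delta(1-\delta)}\Big).$$
A converse is given in [M-W, Proposition 14] for $C^3$ bodies of positive curvature and small $\delta$. Inequality (12) yields a converse without these hypotheses, with a different constant.

Let $M_k>0$ be the minimum of $|L||L^y|$ over convex bodies $L\subset\mathbf R^k$ and $y\in\operatorname{int}L$. The value announced in [O] is $(k+1)^{k+1}/(k!)^2$; we do not use it.

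**Proposition 12**

*For every convex body $K\subset\mathbf R^n$ and $0<\delta<\frac12$,*
$$S\Big(K,\frac{M_{n-1}}{n^2v_n^2\,\delta}\Big)\subseteq K_{\delta|K|}.$$
*No larger constant can replace $M_{n-1}/(n^2v_n^2)$.*

**Proof**

Let $x\in\operatorname{int}K\setminus K_{\delta|K|}$. Some hyperplane through $x$ cuts off a cap of volume less than $\delta|K|$. Choose coordinates in which the lowest height in $K$ is $0$, $x=(y,z)$, and the cap is the part of $K$ below height $z$. The cap contains a cone of volume $z|K(z)|/n$. By (12),
$$\delta|K||K^x|>\frac{|K(z)||K(z)^y|}{n^2}\ge\frac{M_{n-1}}{n^2}.$$
This is the inclusion.

For optimality take $L$ with $|L||L^0|=M_{n-1}$. Let $K=\{(y,z):0\le z\le R,\ y\in zL\}$ and $x=(0,1)$. Then $|K^x|=\frac R{R-1}\cdot\frac{|L^0|}n$, and $x\notin K_{\delta|K|}$ as soon as $\delta|K|>|L|/n$. Let $\delta|K|\downarrow|L|/n$ and $R\to\infty$. ∎
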